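\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A covering proof of the endpoint dichotomy]{A covering proof of the dichotomy for endpoint Fourier restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on the $5r$-covering lemma, of a theorem of Del Nin and Merlo: on $\R^d$, a $(p,q)$ restriction estimate with $q=\tfrac sd p'$ and $p>1$ forces an $s$-dimensional measure to be absolutely continuous or supported on a $1$-purely unrectifiable set.
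\end{abstract}

\maketitle

\section{Introduction}
Given a Borel measure $\mu$ on $\R^d$, we write $R_\mu(p\to q)$ for the restriction estimate
\begin{equation}\label{eq:restriction}
\|\hat f\|_{L^q(\mu)}\leq C\|f\|_{L^p(\R^d)}\qquad\text{for all Schwartz functions $f$},
\end{equation}
with $C$ independent of $f$. By scaling, a measure of dimension $s$ can satisfy \eqref{eq:restriction} only if $q\leq\tfrac sd p'$. Del Nin and Merlo \cite[Theorem 1.1]{dm} discovered that equality has a geometric consequence, and the purpose of this note is to prove their theorem by elementary means.

\begin{theorem}[Endpoint dichotomy, Del Nin--Merlo]\label{thm:main}
Let $p>1$ and $q=\tfrac sd p'$. Assume that a measure $\mu$ on $\R^d$ satisfies $R_\mu(p\to q)$ and that $0<\Theta^{*s}(\mu,x)<\infty$ at $\mu$-almost every $x$. Then $q=p'$ and $\mu\ll\Leb^d$, or else there is a $1$-purely unrectifiable Borel set $F$ with $\mu(\R^d\setminus F)=0$.
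\end{theorem}

The second alternative says more than that $\mu$ vanishes on Lipschitz curves, which is automatic when $s>1$. One has to find a single set of full measure whose intersection with \emph{every} such curve has length zero.

The proof in \cite{dm}, the only earlier one known to us, obtains this set from the theory of the decomposability bundle of Alberti and Marchese. The description of the bundle by divergence-free measures \cite[Theorem 6.4]{am} is used to show that tangent measures are invariant under translations along it. Suitable tangent measures inherit the endpoint estimate, which for $s<d$ excludes any invariant direction. Hence the bundle is trivial, and $F$ is provided by \cite[Proposition 2.9(iv)]{am}, which rests on Rainwater's lemma. Recently Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite{aab} gave another approach to the bundle and to the invariance of tangent measures, through Monge--Kantorovich duality.

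Here we construct $F$ directly, without bundles or tangent measures, and with no weak compactness or duality argument in their place. Stretch a ball, at a scale where the density of $\mu$ is not small, into a tube $N$ times as long. By \eqref{eq:restriction} the mass grows by a factor $O(N^{s/d})$, whereas the length cut out of any graph almost parallel to the tube grows by a factor at least $N$. So if we select disjoint tubes with the $5r$-covering lemma and keep only their central balls, we lose length faster than mass. Repeating this operation gives the theorem. Apart from the covering lemma, we use only the outer regularity of Radon measures and the formula for the length of a Lipschitz curve.

Several ideas in the argument are borrowed. The comparison of $N^{s/d}$ with $N$ is a finite-scale form of the obstruction to invariant directions found in \cite{dm}. Lemma \ref{lem:boxes} is Knapp's example in the form due to Oberlin \cite{oberlin}; see also Gressman \cite{gressman} and Fraser \cite{fraser}. Lemma \ref{lem:graphs} is the standard splitting of a curve into flat graphs. The width used below is a variant of that of Alberti, Cs\"ornyei and Preiss \cite{acp}, and the pattern of the iteration, first nesting and then taking unions, is analogous to the series and parallel amplification of Moore and Shannon \cite{ms}. Our contribution is the covering argument of Proposition \ref{prop:covering}, which we have not found elsewhere. For background on endpoint estimates for fractal measures we refer to the introduction of \cite{dm}.

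\section{Proofs}

\subsection{Notation}
We set $\hat f(\xi):=\int e^{-2\pi i\xi\cdot x}f(x)\,dx$, and we assume $0<q<\infty$ throughout. We write $B(x,r)$ for the open Euclidean ball and $\Theta^{*s}(\mu,x):=\limsup_{r\to0}r^{-s}\mu(B(x,r))$ for the upper density, a Borel function of $x$ whose normalization plays no role. A set $F$ is \emph{$1$-purely unrectifiable} when $\H^1(F\cap\phi(\R))=0$ for all Lipschitz maps $\phi:\R\to\R^d$.

Let $v$ be a unit vector and $N\geq1$. A \emph{$(v,N)$-graph} is a map $\gamma(t)=tv+h(t)$, where $h:\R\to v^\perp$ is $\tfrac1N$-Lipschitz. The \emph{width} of a Borel set $A\subset\R^d$ is
\[
w_{v,N}(A):=\sup\{\ell_\gamma(A):\gamma\text{ is a $(v,N)$-graph}\},\qquad \ell_\gamma(A):=\Leb^1(\gamma^{-1}(A)).
\]
Each $\ell_\gamma$ is a measure, so the width is monotone and countably subadditive. Since $\gamma(t)\cdot v=t$, we have $w_{v,N}(A)\leq\diam A$. Finally we define the \emph{tube}
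\[
T_{v,N}(x,r):=\{x+tv+y:\ |t|<2Nr,\ y\in v^\perp,\ |y|<2r\}.
\]
It contains $B(x,r)$, it lies in a rectangular box of volume $N(4r)^d$, and it is the ball of centre $x$ and radius $r$ for a norm depending only on $v$ and $N$.

\subsection{Preliminary facts}
We take for granted three textbook results.
\begin{itemize}
\item[(a)] For any norm on $\R^d$, a family of open balls with bounded radii has a countable disjoint subfamily such that the concentric balls of five times the radius cover the union of the whole family \cite[Theorem 1.2]{heinonen}.
\item[(b)] If $\mu$ is a Radon (that is, locally finite Borel) measure on $\R^d$, every Borel set $A$ lies in open sets $U$ with $\mu(U\setminus A)$ arbitrarily small \cite[2.2.2]{federer}.
\item[(c)] A Lipschitz map $\phi:\R\to\R^d$ is differentiable almost everywhere, and $\H^1(\phi(Z))\leq\int_Z|\phi'|\,dt$ for all measurable $Z\subset\R$ \cite[3.1.6 and 3.2.3]{federer}.
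\end{itemize}

The restriction estimate enters only through the next lemma.

\begin{lemma}[Mass of boxes]\label{lem:boxes}
If $R_\mu(p\to q)$ holds, there is $M>0$ such that $\mu(P)\leq M\Leb^d(P)^{q/p'}$ for every rectangular box $P$, of any orientation. In particular $\mu$ is a Radon measure.
\end{lemma}

\begin{proof}
Fix a multiple $\psi$ of a Gaussian with $\hat\psi\geq1$ on $[0,1]^d$. Write $P=z+L([0,1]^d)$ with $L$ linear and invertible, and let $f(x):=|\det L|\,e^{2\pi iz\cdot x}\psi(L^Tx)$. Then $\hat f(\xi)=\hat\psi(L^{-1}(\xi-z))\geq1$ on $P$, so
\[
\mu(P)^{1/q}\leq C\|f\|_{L^p}=C\|\psi\|_{L^p}|\det L|^{1/p'}=C\|\psi\|_{L^p}\Leb^d(P)^{1/p'}.\qedhere
\]
\end{proof}

From now on $\Sigma$ is a fixed countable dense subset of the unit sphere.

\begin{lemma}[Width and unrectifiability]\label{lem:graphs}
Let $N\geq1$. A Borel set $F$ with $w_{v,N}(F)=0$ for every $v\in\Sigma$ is $1$-purely unrectifiable.
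\end{lemma}

\begin{proof}
The open double cones $K_v:=\{tv+y: t\in\R,\ y\in v^\perp,\ |y|<|t|/N\}$, $v\in\Sigma$, cover $\R^d\setminus\{0\}$. Let $\phi:\R\to\R^d$ be Lipschitz. For $v\in\Sigma$ and an open interval $I$ with rational endpoints, put
\[
S_{v,I}:=\{t\in I:\ \phi(u)-\phi(t)\in K_v\text{ for all }u\in I\setminus\{t\}\}.
\]
Every $t$ at which $\phi$ has a nonzero derivative belongs to some $S_{v,I}$. By (c), the countably many sets $\phi(S_{v,I})$ therefore cover $\H^1$-almost all of $\phi(\R)$.

Distinct points of $\phi(S_{v,I})$ differ by a vector of $K_v$, so $\phi(S_{v,I})=\{tv+h(t):t\in J\}$ for some $J\subset\R$ and some $\tfrac1N$-Lipschitz $h:J\to v^\perp$. Extend $h$ to $\overline J$ by continuity, and then affinely on the bounded complementary intervals and by constants on the unbounded ones. This gives a $(v,N)$-graph $\gamma$ whose image contains $\phi(S_{v,I})$. As $\gamma$ is $2$-Lipschitz, $\H^1(F\cap\phi(S_{v,I}))\leq2\ell_\gamma(F)=0$.
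\end{proof}

\subsection{Covering by tubes}
In this subsection we fix a unit vector $v$ and an even integer $N\geq2$, and we write $T$ and $w$ for $T_{v,N}$ and $w_{v,N}$. Every $(v,N)$-graph $\gamma$ satisfies
\begin{equation}\label{eq:length}
\ell_\gamma(T(x,r))\geq N\ell_\gamma(B(x,r))\qquad\text{for all $x\in\R^d$, $r>0$}.
\end{equation}
Indeed, if $\gamma(t_0)\in B(x,r)$ for some $t_0$, then $\gamma(t)\in T(x,r)$ whenever $|t-t_0|<Nr$, so the left-hand side is at least $2Nr$, while $\ell_\gamma(B(x,r))\leq2r$. We now show that a measure obeying an opposite inequality lives on a set of width zero.

\begin{proposition}[Light tubes and zero width]\label{prop:covering}
Let $\mu$ be a Radon measure on $\R^d$ and $E$ a bounded Borel set. Suppose that for each $x\in E$ there are arbitrarily small $r>0$ with
\begin{equation}\label{eq:mass}
\mu(T(x,5r))\leq\tfrac N4\,\mu(B(x,r)).
\end{equation}
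Then there is a Borel set $F\subset E$ with $\mu(E\setminus F)=0$ and $w(F)=0$.
\end{proposition}

\begin{proof}
Fix an open ball containing $E$, and let $D$ be its diameter.

\emph{Step 1.} We claim that for every Borel set $A\subset E$ and every integer $k\geq0$ there is an open set $U$ with
\begin{equation}\label{eq:claim}
\mu(A\cap U)\geq(2/N)^k\mu(A),\qquad w(U)\leq DN^{-k}.
\end{equation}
If $\mu(A)=0$ the empty set will do, so let $\mu(A)>0$. For $k=0$ we take the ball just fixed. Suppose that $U$ satisfies \eqref{eq:claim}, and set $m:=\mu(A\cap U)>0$. By (b) we can shrink $U$, without changing $A\cap U$, so that $\mu(U\setminus A)\leq2m/N$.

The tubes $T(x,r)\subset U$ with $r\leq1$ that satisfy \eqref{eq:mass} cover $A\cap U$. By (a) there are countably many disjoint ones $T(x_i,r_i)$ among them such that the tubes $T(x_i,5r_i)$ cover $A\cap U$. Let $V\subset U$ be the union of the disjoint balls $B(x_i,r_i)$. By \eqref{eq:mass} we have $m\leq\sum_i\mu(T(x_i,5r_i))\leq\tfrac N4\mu(V)$, and hence
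\[
\mu(A\cap V)\geq\mu(V)-\mu(U\setminus A)\geq\frac{4m}N-\frac{2m}N=\frac2N\,\mu(A\cap U).
\]
By \eqref{eq:length}, every $(v,N)$-graph $\gamma$ satisfies
\[
\ell_\gamma(V)\leq\frac1N\sum_i\ell_\gamma(T(x_i,r_i))\leq\frac1N\,\ell_\gamma(U).
\]
Thus $V$ satisfies \eqref{eq:claim} with $k+1$ in place of $k$, and the claim follows by induction.

\emph{Step 2.} Fix $k\geq1$ and let $n:=k(N/2)^k$. Choose $U_1,\dots,U_n$ in turn, $U_j$ being given by Step 1 for this $k$ and for $A=E\setminus\bigcup_{i<j}U_i$. Their union $G_k$ satisfies
\begin{gather*}
\mu(E\setminus G_k)\leq\big(1-(2/N)^k\big)^n\mu(E)\leq e^{-k}\mu(E),\\
w(G_k)\leq nDN^{-k}=Dk2^{-k}.
\end{gather*}
Put $F:=E\cap\bigcap_{j\geq1}\bigcup_{k\geq j}G_k$. Since $\mu(E)<\infty$, the first estimate gives $\mu(E\setminus F)=0$. The second gives $w(F)\leq D\sum_{k\geq j}k2^{-k}$ for every $j$, so $w(F)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
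By Lemma \ref{lem:boxes}, $\mu$ is a Radon measure and
\begin{equation}\label{eq:boxes}
\mu(P)\leq M\Leb^d(P)^{s/d}\qquad\text{for every box $P$}.
\end{equation}
If $s=d$, then $q=p'$ and \eqref{eq:boxes} gives $\mu\ll\Leb^d$. If $s>d$, cutting a unit cube into $n^d$ equal cubes bounds its mass by $Mn^{d-s}\to0$, so $\mu=0$ and we take $F=\emptyset$.

Let now $s<d$. Since $N^{s/d-1}\to0$ as $N\to\infty$, the bounded Borel sets
\[
E_N:=\big\{x\in B(0,N):\ \Theta^{*s}(\mu,x)>4\cdot20^sMN^{s/d-1}\big\},\qquad N=2,4,6,\dots,
\]
cover $\mu$-almost all of $\R^d$. If $x\in E_N$ and $v\in\Sigma$, then by \eqref{eq:boxes} and the definition of $E_N$ there are arbitrarily small $r$ with
\[
\mu(T_{v,N}(x,5r))\leq MN^{s/d}(20r)^s\leq\tfrac N4\,\mu(B(x,r)).
\]
Proposition \ref{prop:covering} gives Borel sets $F_{v,N}$ with $\mu(E_N\setminus F_{v,N})=0$ and $w_{v,N}(F_{v,N})=0$. The countable intersection $F_N:=\bigcap_{v\in\Sigma}F_{v,N}$ contains $\mu$-almost all of $E_N$, and it is $1$-purely unrectifiable by Lemma \ref{lem:graphs}. Therefore $F:=\bigcup_NF_N$ is a $1$-purely unrectifiable Borel set with $\mu(\R^d\setminus F)=0$.\hfill\qedsymbol

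\begin{remark}
The proof uses only \eqref{eq:boxes} and the positivity of the upper density. So the dichotomy, with $s=d$ in place of $q=p'$, also holds if \eqref{eq:restriction} is replaced by a convolution estimate $\|\mu*f\|_{L^b}\leq C\|f\|_{L^a}$ with $\tfrac1a-\tfrac1b=\tfrac sd$. Indeed, as observed by Oberlin \cite{oberlin}, such an estimate implies \eqref{eq:boxes}: if $f$ is the indicator function of $P-P$, then $\mu*f\geq\mu(P)$ on $P$, whence $\mu(P)\Leb^d(P)^{1/b}\leq C(2^d\Leb^d(P))^{1/a}$.
\end{remark}

\end{document}
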